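\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Alg}[The]{Algorithm}
\newtheorem{Ass}{Assumption}
\newtheorem*{AssH}{Assumption (H)}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}

\begin{document}

\begin{center}
{\sc \Large A Short Proof of the Asymptotic Normality\\[2mm] of Adaptive Multilevel Splitting}
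\vspace{0.5cm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
C\'erou, Delyon, Guyader and Rousset proved a central limit theorem for Adaptive Multilevel Splitting by reducing it to a theorem on Fleming-Viot particle systems, which rests on stochastic calculus for jump processes. We give a direct proof in discrete time. Reading the algorithm level by level, we write its error as a sum of small terms whose mixed moments vanish and whose squares telescope. McLeish's product argument then gives the Gaussian limit. The proof does not need the Feller property, the continuity of the test function, or the non-explosion of the algorithm. It also yields the $L^2$ estimate with the optimal constant.
\end{abstract}

\tableofcontents

%----------------------------------------------------------------------
\section{Introduction}

This article gives an elementary proof of the Central Limit Theorem (CLT) for Adaptive Multilevel Splitting (AMS), a Monte Carlo method for rare events. Splitting goes back to Kahn and Harris~\cite{kahn}, and the idea of choosing the levels during the simulation is due to C\'erou and Guyader~\cite{cg}. We study the version of~\cite{ghm,cglp}, in which one trajectory is replaced at each iteration.\medskip

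The estimator is unbiased in great generality~\cite{bgglr}, and a CLT for an idealized form of the algorithm appears in~\cite{bgt}. For the actual algorithm, the CLT is the main theorem of C\'erou, Delyon, Guyader and Rousset~\cite{cdgr3}. They identify AMS with a Fleming-Viot particle system and apply their CLT for such systems~\cite{cdgr2}. That route requires the continuity of hitting distributions in the starting point, the absence of simultaneous jumps, an analysis of the quadratic variations of $2N$ local martingales, and a CLT for continuous-time martingales. The variants treated in~\cite{cdgr1,cgr} also rely on continuous-time martingales, and we know of no proof that avoids them.\medskip

The problem is to estimate the probability that a Markov process $Y$ raises a function $\xi$ from $0$ to $1$ before entering a set $A$, together with the position of $Y$ when it does so. AMS keeps $N$ trajectories and repeatedly replaces the one that climbs least by a partial copy of another. We are interested in the limit $N\to\infty$.\medskip

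Our proof reveals the trajectories from one branching level to the next. At each step, each particle contributes to the error a term $\delta=b-a$, where $a$ and $b$ are its expected payoffs before and after the step. The terms of one step are dependent, because the next branching level depends on all the particles. Two observations make up for this.
\begin{itemize}
\item Every product of distinct terms has mean zero (Lemma~\ref{lem:mixed}). This is all that the product argument of McLeish~\cite{mcleish} asks of the dependence, once the sum of squares is known to converge.
\item In $\delta^2=b^2-a^2-2a\delta$, the part $b^2-a^2$ telescopes. The resulting identity~\eqref{eq:squares} gives the $L^2$ estimate, the non-explosion of the algorithm, and the asymptotic variance.
\end{itemize}
Beyond the strong Markov property, the argument uses only Doob's theorems for discrete-time martingales and L\'evy's continuity theorem.\medskip

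Several ingredients are borrowed. The use of levels as time comes from~\cite{dv,bgglr,cdgr3}, and conditional independence above the current level underlies the unbiasedness proof of~\cite{bgglr}. Our martingale $M_k$ is the martingale of Villemonais~\cite{v14}, also central to~\cite{cdgr2}, sampled at discrete levels. Identity~\eqref{eq:squares} takes the place of the quadratic variation computations of~\cite{cdgr2}. What we add is the splitting of this martingale into terms to which McLeish's argument applies directly. No result of these papers is used without proof.\medskip

Section~\ref{sec:setting} describes the algorithm and states the main result, Theorem~\ref{th:clt}. Section~\ref{sec:proof} contains its proof. The appendices check that the assumptions of~\cite{cdgr3} imply ours, and treat observables that depend on the whole path.

%----------------------------------------------------------------------
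\section{Setting, algorithm, and main result}\label{sec:setting}

\subsection{Setting}

Let $(Y_s)_{s\ge0}$ be a time-homogeneous Markov process with continuous paths in a Polish space $E$, and let $\P_y$ be its law when started from $y$. We are given a continuous function $\xi:E\to\R$, a Borel set $A\subset\{\xi<0\}$, and an initial law $\eta_0$ carried by $\{\xi=0\}$. We write $\P=\P_{\eta_0}$ and $F=\{0\le\xi\le1\}$. The filtration of $Y$ is augmented in the usual way, and measurable means universally measurable. Set
$$
S_t=\inf\{s\ge0:\ \xi(Y_s)>t\},\qquad S_B=\inf\{s\ge0:\ Y_s\in B\}\quad\text{for }B\subset E.
$$
The \emph{score} of a trajectory is
$$
\zeta=\sup_{s\le S_1\wedge S_A}\xi(Y_s).
$$
For a trajectory started in $F$ and for $\xi(Y_0)\le t\le1$, its \emph{entrance point} at level $t$ is
$$
X_t=\begin{cases}Y_{S_t}&\text{if }S_t<S_A,\\ \partial&\text{otherwise,}\end{cases}
$$
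where $\partial$ is a cemetery point. Test functions always vanish at $\partial$. Nothing that happens after $S_1\wedge S_A$ affects these quantities, so it does not matter whether trajectories are stopped at that time.\medskip

The quantities to be estimated are, for $0\le t\le1$,
$$
\gamma_t(\ph)=\E[\ph(X_t)],\qquad p_t=\P(S_t<S_A),\qquad \eta_t=\gamma_t/p_t.
$$
For a bounded measurable function $\ph$ on $\{\xi=1\}$, we put
$$
q(\ph)(y)=\E_y[\ph(X_1)]=\E_y[\ph(Y_{S_1})\one_{S_1<S_A}],\qquad y\in F.
$$
Finally, $\V_\mu(f)=\mu(f^2)-\mu(f)^2$ is the variance of $f$ under a probability $\mu$.

\subsection{Adaptive Multilevel Splitting}

Fix $N\ge2$ and write $\rho=1-1/N$.

\begin{Alg}[Adaptive Multilevel Splitting]\label{alg:ams}
Draw $N$ independent trajectories with law $\P$. Then, for $j=1,2,\dots$, do the following.
\begin{enumerate}[(i)]
\item Let $\tau_j$ be the smallest of the $N$ current scores. If $\tau_j=1$, stop.
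\item Otherwise, discard the trajectory with score $\tau_j$ and choose a parent uniformly among the $N-1$ others.
\item Replace the discarded trajectory by a copy of the parent up to its time $S_{\tau_j}$, continued from there by an independent run of $Y$.
\end{enumerate}
\end{Alg}

Items (ii) and (iii) form a \emph{branching} at level $\tau_j$. Let $J_t$ be the number of branchings at levels at most $t$. Let $X^1_t,\dots,X^N_t$ be the entrance points at level $t$ of the trajectories obtained after $J_t$ branchings. The estimators are
$$
p^N_t=\rho^{J_t},\qquad \eta^N_t(\ph)=\frac1N\sum_{n=1}^N\ph(X^n_t),\qquad \gamma^N_t(\ph)=p^N_t\,\eta^N_t(\ph).
$$
If $J_t=\infty$, all three are set to $0$.

\subsection{Assumptions}

The CLT of~\cite{cdgr3} is stated under the following three conditions.

\begin{Ass}\label{ass:1}
The space $E$ is locally compact and $Y$ is a Feller process.
\end{Ass}

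\begin{Ass}\label{ass:2}
For $y\in F$, $\P_y(S_{\xi(y)}=0)=1$. For $y\in\{\xi=0\}$, the entrance times in the closure and in the interior of $A$ agree $\P_y$-almost surely.
\end{Ass}

\begin{Ass}\label{ass:3}
The time $S_1\wedge S_A$ is almost surely finite, and
$$\eps_0:=\inf_{y\in\{\xi=0\}}\P_y(S_1<S_A)>0.$$
\end{Ass}

We need only a weaker condition.

\begin{AssH}
The process $Y$ is strong Markov, $p_1>0$, and for every $y\in F$, $\P_y$-almost surely,
$$
S_{\xi(y)}=0<S_A\qquad\text{and}\qquad S_1\wedge S_A<\infty.
$$
\end{AssH}

\begin{Lem}\label{lem:ass}
Assumptions~\ref{ass:1}, \ref{ass:2} and~\ref{ass:3} imply (H). They also imply that $\P_y(S_1<S_A)\ge\eps_0$ for all $y\in F$.
\end{Lem}

The proof, a few lines long, is in Appendix~\ref{app:ass}.

\subsection{Main result}

We begin with the well-posedness of the algorithm and an $L^2$ estimate.

\begin{Pro}\label{pro:well}
Under (H), almost surely, each $\tau_j<1$ is the score of exactly one trajectory, and $\P(J_1=\infty)\le1/(Np_1^2)$. Under Assumptions~\ref{ass:1}, \ref{ass:2} and~\ref{ass:3}, one has $\E[J_1]\le N/\eps_0^2$, so the algorithm stops almost surely.
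\end{Pro}

\begin{Pro}\label{pro:L2}
Under (H), for every $t\in[0,1]$ and every bounded measurable $\ph$ on $\{\xi=t\}$,
$$
\E\Big[\big(\gamma^N_t(\ph)-\gamma_t(\ph)\big)^2\Big]\le\frac{\|\ph\|_\infty^2}{N}.
$$
\end{Pro}

The bound in~\cite{cdgr3} has an extra factor $6$. The present one is attained when $p_t=1$ and $\ph$ takes the values $\pm1$ with equal probability under $\eta_t$.\medskip

By Lemma~\ref{lem:ass}, the next statement contains the main theorem of~\cite{cdgr3}, where $\ph$ is also required to be continuous.

\begin{The}\label{th:clt}
Under (H), for every bounded measurable $\ph$ on $\{\xi=1\}$,
$$
\sqrt N\big(\gamma^N_1(\ph)-\gamma_1(\ph)\big)\xrightarrow[N\to\infty]{\mathcal D}\mathcal N\big(0,\sigma_1^2(\ph)\big),
$$
where
$$
\sigma_1^2(\ph)=p_1^2\,\V_{\eta_1}(\ph)-p_1^2\log(p_1)\,\eta_1(\ph)^2-2\int_0^1\V_{\eta_t}(q(\ph))\,p_t\,dp_t.
$$
\end{The}

We have $p_1^N=\gamma_1^N(\one)$, and $\eta^N_1(\ph)-\eta_1(\ph)=\gamma^N_1(\ph-\eta_1(\ph))/p^N_1$ on $\{J_1<\infty\}$. Slutsky's lemma therefore gives the following.

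\begin{Cor}\label{cor:eta}
Under the same hypotheses, $\sqrt N(p^N_1-p_1)$ and $\sqrt N(\eta^N_1(\ph)-\eta_1(\ph))$ converge in law to centered Gaussian variables, with respective variances $\sigma_1^2(\one)$ and $\sigma_1^2(\ph-\eta_1(\ph))/p_1^2$.
\end{Cor}

\subsection{Extension to path observables}

Since no topology enters the proof, it also covers functionals of the trajectory. The following result is proved in Appendix~\ref{app:path}; for continuous functionals it is due to~\cite{cdgr3}.

\begin{The}\label{th:path}
Redefine $X_t$ as the path $(Y_s)_{0\le s\le S_t}$ when $S_t<S_A$. For a finite path $x$, let $\P_x$ be the law of $x$ continued by a run of $Y$ from its endpoint. Define $\gamma_t$, $\eta_t$, $q$ and the estimators accordingly. Under (H), Proposition~\ref{pro:L2}, Theorem~\ref{th:clt} and Corollary~\ref{cor:eta} hold for all bounded measurable functionals $\ph$ of a finite path.
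\end{The}

%----------------------------------------------------------------------
\section{Level-indexed processes and a discrete-time martingale}\label{sec:proof}

Throughout this section (H) is in force. We fix $\ph$, normalized so that $\|\ph\|_\infty\le1$, and abbreviate
$$
q=q(\ph),\qquad \gamma=\gamma_1(\ph),\qquad \sigma^2=\sigma_1^2(\ph).
$$

\subsection{Level-indexed processes}

When $X_t\ne\partial$, we call $(Y_{S_t+s})_{s\ge0}$ the \emph{future} of the trajectory at level $t$. It has the same score as the whole trajectory, and the same entrance points at levels $t$ and above.

\begin{Lem}\label{lem:level}
Let $y\in F$ and $\xi(y)\le t\le1$. The following hold under $\P_y$.
\begin{enumerate}[(a)]
\item If $t<1$, then $\{X_t\ne\partial\}=\{\zeta>t\}$.
\item Almost surely, $\{X_t\ne\partial\}=\{\zeta\ge t\}$. In particular, $\zeta$ has no atom in $[0,1)$.
\item On $\{X_t\ne\partial\}$, given the path up to $S_t$, the future at level $t$ has law $\P_{X_t}$.
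\end{enumerate}
\end{Lem}

\begin{proof}
Point (a) follows from the continuity of $s\mapsto\xi(Y_s)$, and (c) is the strong Markov property at $S_t$.

For (b), it is clear that $X_t\ne\partial$ implies $\zeta\ge t$. Conversely, let $T$ be the hitting time of $\{\xi=t\}$. The supremum defining $\zeta$ is almost surely attained, so $\zeta\ge t$ implies that $T$ is finite and $T\le S_A$. On this last event, the strong Markov property at $T$ and (H) give $S_t=T<S_A$ almost surely.
\end{proof}

By (b), the function $t\mapsto p_t=\P(\zeta\ge t)$ is continuous on $[0,1]$, with $p_0=1$. By (c), $\gamma_t(q)=\gamma$ for all $t$. By (H), $q=\ph$ on $\{\xi=1\}$.

\subsection{AMS as a Markov chain}

Fix deterministic levels $0=u_0<u_1<\dots<u_L=1$, called \emph{checkpoints}. They do not affect the algorithm and serve only to observe it. We reveal a run of the algorithm in steps $k=0,1,2,\dots$ After step $k$ we have a level $t_k$ and states $x^1_k,\dots,x^N_k\in F\cup\{\partial\}$, which are the entrance points at level $t_k$ of the current trajectories. Particle $n$ is \emph{alive} if $x^n_k\ne\partial$.\medskip

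At step $0$, we have $t_0=0$ and the $x^n_0$ are the initial points. A step $k\ge1$ is of one of three kinds.
\begin{itemize}
\item If all particles are alive and $t_{k-1}<1$, it is a \emph{move}. The trajectories are unchanged, and $t_k$ is the minimum of the current scores and of the first checkpoint above $t_{k-1}$.
\item If a particle is dead, it is a \emph{branching}. We keep $t_k=t_{k-1}$ and perform the next branching of the algorithm, so the dead particle receives the state of its parent.
\item If $t_{k-1}=1$, the algorithm has stopped and nothing changes.
\end{itemize}
Let $\calH_k$ be generated by the levels and states up to step $k$, and let $\calH_{-1}$ be trivial. The kind of step $k$ is $\calH_{k-1}$-measurable.

\begin{Lem}\label{lem:chain}
Almost surely, a move raises the level, kills no particle if it ends at a checkpoint, and kills exactly one otherwise. For every $k$, given $\calH_k$, the futures at level $t_k$ of the living particles are independent, with laws $\P_{x^n_k}$.
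\end{Lem}

\begin{proof}
We use induction on $k$. The claim on the futures holds for $k=0$. A branching preserves it, because the parent is chosen independently of the futures and the new future is an independent run from the parent's state.

For a move, we work conditionally on $\calH_{k-1}$. Let $u$ be the first checkpoint above $t_{k-1}$. The scores $\zeta^1,\dots,\zeta^N$ are independent and have no atom in $[0,1)$. By Lemma~\ref{lem:level}, up to a null set, exactly one of the following events occurs:
\begin{align*}
B_0&=\{\text{every trajectory has }X_u\ne\partial\},\\
B_n&=\{t_{k-1}<\zeta^n<u\ \text{ and }\ \zeta^m>\zeta^n\text{ for all }m\ne n\},\qquad 1\le n\le N.
\end{align*}
On $B_0$ we have $t_k=u$ and no particle dies. This event is an intersection of $N$ events, each involving one trajectory up to its time $S_u$. Applying Lemma~\ref{lem:level}(c) to each of the independent trajectories gives the claim on $B_0$.

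On $B_n$ we have $t_k=\zeta^n$ and only particle $n$ dies. Condition further on the $n$-th trajectory. This does not change the law of the others, and it makes $t=\zeta^n$ a constant. If $t_{k-1}<t<u$, the event $B_n$ now says that each of the other $N-1$ trajectories has $X_t\ne\partial$. The argument used for $B_0$ applies to them, with $t$ in place of $u$.
\end{proof}

This proves the uniqueness claim in Proposition~\ref{pro:well}. On $\{J_1<\infty\}$, each checkpoint $u$ is reached at some first step $k(u)$. At that step, $J_u$ branchings have been made and $x^n_{k(u)}=X^n_u$.

\subsection{Martingale decomposition and $L^2$ estimate}

Put $b^n_k=q(x^n_k)$, which is $0$ for a dead particle. Let
$$
m_k=\frac1{N-1}\sum_{n=1}^N b^n_{k-1}\quad\text{if step $k$ is a branching},\qquad m_k=0\quad\text{otherwise}.
$$
Set $a^n_0=\gamma$ and, for $k\ge1$,
$$
a^n_k=\begin{cases}b^n_{k-1}&\text{if }x^n_{k-1}\ne\partial,\\ m_k&\text{if }x^n_{k-1}=\partial.\end{cases}
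$$
Finally, let $\delta^n_k=b^n_k-a^n_k$, and let $w_k=\rho^{\,j}$, where $j$ is the number of branchings among steps $1,\dots,k$. The variables $a^n_k$ and $w_k$ are $\calH_{k-1}$-measurable and bounded by $1$ in absolute value, and $|\delta^n_k|\le2$.

\begin{Lem}\label{lem:mixed}
For every $k\ge0$ and every nonempty $I\subset\{1,\dots,N\}$,
$$
\E\Big[\prod_{n\in I}\delta^n_k\ \Big|\ \calH_{k-1}\Big]=0.
$$
\end{Lem}

\begin{proof}
At step $0$, the $\delta^n_0$ are independent and centered. At a branching, only the dead particle can have $\delta^n_k\ne0$, and this term is centered because the parent is uniform. Once the algorithm has stopped, all terms vanish.

For a move, let $Z^n$ be the value of $\ph(X_1)$ on the current $n$-th trajectory. By Lemma~\ref{lem:chain}, the $Z^n$ are independent with means $a^n_k$ given $\calH_{k-1}$. They are also independent with means $b^n_k$ given $\calH_k$, since a killed particle has $Z^n=0=b^n_k$. Hence
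$$
\E\Big[\prod_{n\in I}(Z^n-a^n_k)\ \Big|\ \calH_{k}\Big]=\prod_{n\in I}\delta^n_k
\qquad\text{and}\qquad
\E\Big[\prod_{n\in I}(Z^n-a^n_k)\ \Big|\ \calH_{k-1}\Big]=0,
$$
and the tower property concludes.
\end{proof}

We shall follow three processes:
$$
M_k=\frac{w_k}N\sum_{n=1}^N b^n_k,\qquad
U_k=\frac1N\sum_{i=0}^k\sum_{n=1}^N a^n_i\delta^n_i,\qquad
V_k=\frac1N\sum_{i=0}^k\sum_{n=1}^N(\delta^n_i)^2.
$$
If $J_1<\infty$, then $M_k=\gamma^N_1(\ph)$ for large $k$. If $J_1=\infty$, then $|M_k|\le w_k\to0$. In both cases $M_k\to\gamma^N_1(\ph)$.\medskip

For $k\ge1$ we have $M_{k-1}=\frac{w_k}N\sum_na^n_k$. This is obvious unless step $k$ is a branching, in which case both sides equal $w_km_k$. Consequently,
\begin{equation}\label{eq:sum}
M_k-\gamma=\frac1N\sum_{i=0}^k\sum_{n=1}^N w_i\,\delta^n_i.
\end{equation}
Similarly, $\sum_n(a^n_k)^2=\sum_n(b^n_{k-1})^2+m_k^2$ for $k\ge1$. Summing $\delta^2=b^2-a^2-2a\delta$ over particles and steps therefore gives
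\begin{equation}\label{eq:squares}
V_k=\frac1N\sum_{n=1}^N(b^n_k)^2-\gamma^2-\frac1N\sum_{i=1}^k m_i^2-2U_k.
\end{equation}

By Lemma~\ref{lem:mixed} with $|I|=1$, both $M_k-\gamma$ and $U_k$ are centered martingales. Taking expectations in~\eqref{eq:squares}, we get
\begin{equation}\label{eq:energy}
\E[V_k]+\frac1N\,\E\Big[\sum_{i=1}^km_i^2\Big]\le1.
\end{equation}
By Lemma~\ref{lem:mixed} with $|I|\le2$, the summands in~\eqref{eq:sum} are pairwise orthogonal, and so are those of $U_k$. Since $w_i\le1$ and $|a^n_i|\le1$, the second moments of both martingales are at most $\E[V_k]/N$. Thus
\begin{equation}\label{eq:L2}
\E[(M_k-\gamma)^2]\le\frac1N,\qquad \E[U_k^2]\le\frac1N.
\end{equation}

\begin{proof}[Proof of Propositions~\ref{pro:well} and~\ref{pro:L2}]
Letting $k\to\infty$ in~\eqref{eq:L2} proves Proposition~\ref{pro:L2} for $t=1$. For $0<t<1$, apply this case to the level function $\xi/t$, which also satisfies (H). The corresponding algorithm performs exactly the branchings of Algorithm~\ref{alg:ams} below level $t$. Almost surely none occurs at level $t$, as Lemma~\ref{lem:chain} shows when $t$ is a checkpoint. For $t=0$, the estimate is that of an i.i.d.\ sample.

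Now take $\ph=\one$. Since $p^N_1=0$ when $J_1=\infty$, Chebyshev's inequality gives $\P(J_1=\infty)\le1/(Np_1^2)$. Under Assumptions~\ref{ass:1}, \ref{ass:2} and~\ref{ass:3}, Lemma~\ref{lem:ass} gives $m_k\ge\eps_0$ at every branching. Then~\eqref{eq:energy} yields $\eps_0^2\,\E[J_1]\le N$.
\end{proof}

\subsection{The asymptotic variance}

In this subsection we work on $\{J_1<\infty\}$, whose probability tends to $1$. Limits are in probability, as $N\to\infty$ with the checkpoints fixed. Proposition~\ref{pro:L2} gives, for each $t$,
\begin{equation}\label{eq:lln}
p^N_t\to p_t,\qquad \eta^N_t(q^2)\to\eta_t(q^2).
\end{equation}
Doob's maximal inequality and~\eqref{eq:L2} give
\begin{equation}\label{eq:doob}
\sup_k|M_k-\gamma|\to0,\qquad \sup_k|U_k|\to0.
\end{equation}

\begin{Lem}\label{lem:v}
For every checkpoint $u$, one has $V_{k(u)}\to v(u)$, where
$$
v(t)=\V_{\eta_t}(q)+\frac{\gamma^2}2\big(p_t^{-2}-1\big).
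$$
The function $v$ is non-decreasing on $[0,1]$, with values in $[0,1]$.
\end{Lem}

\begin{proof}
If step $i$ is the $j$-th branching, then $m_i=\rho^{-j}M_{i-1}$. Moreover,
$$
\frac1N\sum_{j=1}^{J_u}\rho^{-2j}=\frac{(p^N_u)^{-2}-1}{2-1/N}\longrightarrow\frac{p_u^{-2}-1}2.
$$
With~\eqref{eq:lln} and~\eqref{eq:doob}, identity~\eqref{eq:squares} at $k=k(u)$ gives
$$
V_{k(u)}\longrightarrow\eta_u(q^2)-\gamma^2-\frac{\gamma^2}2\big(p_u^{-2}-1\big).
$$
This limit is at most $1$, and it equals $v(u)$ because $\eta_u(q)=\gamma/p_u$. Finally, $V_k$ is nonnegative and non-decreasing in $k$. Any two levels can be chosen as checkpoints and $v$ does not depend on this choice, so $v$ is nonnegative and non-decreasing too.
\end{proof}

The quantity that governs the CLT is the weighted sum of squares
$$
R=\frac1N\sum_{k\ge0}\sum_{n=1}^N(w_k\delta^n_k)^2=V_0+\sum_{k\ge1}w_k^2\,(V_k-V_{k-1}).
$$

\begin{Lem}\label{lem:R}
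One has $\sigma^2\le1$. For every $\eps>0$, the checkpoints can be chosen so that $\P(|R-\sigma^2|>2\eps)\to0$.
\end{Lem}

\begin{proof}
Since $t\mapsto p_t$ is continuous and $v$ is monotone, integration by parts for Riemann-Stieltjes integrals gives
\begin{align*}
v(0)+\int_0^1p_t^2\,dv(t)&=p_1^2\,v(1)-2\int_0^1v(t)\,p_t\,dp_t\\
&=p_1^2\,\V_{\eta_1}(\ph)-\gamma^2\log p_1-2\int_0^1\V_{\eta_t}(q)\,p_t\,dp_t.
\end{align*}
This is $\sigma^2$, because $\gamma=p_1\eta_1(\ph)$. In particular $\sigma^2\le v(1)\le1$.

Choose the checkpoints so that $p_{u_{l-1}}^2-p_{u_l}^2\le\eps$ for all $l$. The integral on the left shows that $\sigma^2$ lies between
\begin{align*}
\Sigma^-&=v(0)+\sum_{l=1}^Lp_{u_l}^2\big(v(u_l)-v(u_{l-1})\big),\\
\Sigma^+&=v(0)+\sum_{l=1}^Lp_{u_{l-1}}^2\big(v(u_l)-v(u_{l-1})\big),
\end{align*}
and we have $\Sigma^+-\Sigma^-\le\eps$. On the other hand, $p^N_{u_l}\le w_k\le p^N_{u_{l-1}}$ whenever $k(u_{l-1})<k\le k(u_l)$. Hence $R$ lies between the same two sums with $p^N_u$ and $V_{k(u)}$ in place of $p_u$ and $v(u)$. By~\eqref{eq:lln} and Lemma~\ref{lem:v}, these random bounds converge to $\Sigma^-$ and $\Sigma^+$.
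\end{proof}

\subsection{The Central Limit Theorem}

We now run the argument of McLeish~\cite{mcleish}. It rests on the expansion
\begin{equation}\label{eq:exp}
e^{\ii z}=(1+\ii z)\,e^{-z^2/2+r(z)},\qquad r(z)=\int_0^z\frac{\ii s^2}{1+\ii s}\,ds,\qquad z\in\R,
\end{equation}
in which $|r(z)|\le|z|^3/3$.

\begin{proof}[Proof of Theorem~\ref{th:clt}]
Fix $\theta\in\R$ and $0<\eps\le1/2$, and choose the checkpoints as in Lemma~\ref{lem:R}. Put $D^n_k=w_k\delta^n_k/\sqrt N$, so that $|D^n_k|\le2/\sqrt N$. By~\eqref{eq:sum},
$$
W_N:=\sqrt N\big(\gamma^N_1(\ph)-\gamma\big)=\sum_{k\ge0}\sum_{n=1}^ND^n_k,\qquad\text{while}\qquad R=\sum_{k\ge0}\sum_{n=1}^N(D^n_k)^2.
$$
Let $\kappa\le\infty$ be the first $k$ for which $\sum_{i\le k}\sum_n(D^n_i)^2>2$, and set
$$
\Pi_k=\prod_{i=0}^{k\wedge\kappa}\ \prod_{n=1}^N\big(1+\ii\theta D^n_i\big).
$$
Expanding the inner product and applying Lemma~\ref{lem:mixed} shows that $\Pi_k$ is a martingale with mean $1$. One step adds at most $4$ to the sum of squares, so this sum never exceeds $6$ up to step $\kappa$. As $|1+\ii z|\le e^{z^2/2}$, it follows that $|\Pi_k|\le e^{3\theta^2}$. Therefore $\Pi_k$ converges almost surely to a limit $\Pi$ with
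$$
\E[\Pi]=1,\qquad |\Pi|\le e^{3\theta^2}.
$$

The event $G=\{J_1<\infty,\ |R-\sigma^2|\le2\eps\}$ has probability tending to $1$. On $G$ we have $R\le2$, hence $\kappa=\infty$. Multiplying~\eqref{eq:exp} over all $z=\theta D^n_k$ then gives
$$
e^{\ii\theta W_N}=\Pi\,e^{-\theta^2R/2+r_N},\qquad |r_N|\le\frac{|\theta|^3}3\cdot\frac2{\sqrt N}\cdot R\le\frac{2|\theta|^3}{\sqrt N}.
$$
Thus, on $G$,
$$
\Big|e^{\ii\theta W_N}-\Pi\,e^{-\theta^2\sigma^2/2}\Big|\le e^{3\theta^2}\Big(\theta^2\eps+e^{2|\theta|^3/\sqrt N}-1\Big).
$$
Outside $G$, the left-hand side is at most $1+e^{3\theta^2}$. Taking expectations and using $\E[\Pi]=1$, we obtain
$$
\limsup_{N\to\infty}\Big|\E\big[e^{\ii\theta W_N}\big]-e^{-\theta^2\sigma^2/2}\Big|\le e^{3\theta^2}\theta^2\eps.
$$
The left-hand side depends neither on the checkpoints nor on $\eps$, so it is zero. L\'evy's continuity theorem completes the proof.
\end{proof}

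%----------------------------------------------------------------------
\appendix

\section{Assumptions~\ref{ass:1}, \ref{ass:2}, \ref{ass:3} imply (H)}\label{app:ass}

\begin{proof}[Proof of Lemma~\ref{lem:ass}]
A Feller process is strong Markov and satisfies Blumenthal's zero-one law \cite[Chapter~III]{ry}. Assumption~\ref{ass:3} gives $p_1\ge\eps_0>0$, so for (H) it only remains to check that $\P_y(S_A>0)=1$ on $F$. If $\xi(y)>0$, this follows from the continuity of paths. If $\xi(y)=0$, then $\P_y(S_A>0)\ge\eps_0$, and the zero-one law applies.

For the lower bound, start from $y\in F$ and let $T$ be the hitting time of $\{\xi=0\}$. By continuity, $T\le S_A$. On $\{T<S_1\}$, the strong Markov property shows that $S_1<S_A$ has conditional probability at least $\eps_0$. On $\{S_1\le T\}$, the time $S_1=S_1\wedge S_A$ is almost surely finite and $\xi(Y_{S_1})=1$, so $S_1<T\le S_A$.
\end{proof}

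\begin{Rem}
We have read the finiteness of $S_1\wedge S_A$ in Assumption~\ref{ass:3} as holding under every $\P_y$ with $y\in F$, which is how it is used in~\cite{cdgr3}. Finiteness under $\P$ alone is in fact enough. Let $F_*$ be the set of $y\in F$ such that $\P_y(S_1\wedge S_A<\infty)=1$. Then $\eta_0(F_*)=1$, and Lemma~\ref{lem:level} and the lower bound above hold for $y\in F_*$. For such $y$ and each fixed $t$, the strong Markov property gives $X_t\in F_*\cup\{\partial\}$ almost surely. In the proof of Lemma~\ref{lem:chain}, a surviving trajectory is evaluated at a level that the conditioning has made constant. By induction, all living states therefore lie in $F_*$, and Section~\ref{sec:proof} applies with $F_*$ in place of $F$.
\end{Rem}

\section{Proof of Theorem~\ref{th:path}}\label{app:path}

Let the state of a living particle at level $t$ be its path up to $S_t$, and let its future now mean its whole trajectory. Points (a) and (b) of Lemma~\ref{lem:level} concern only the event $\{X_t\ne\partial\}$ and the score, so they are unchanged. Point (c) is again the strong Markov property at $S_t$, with the new meaning of $\P_x$. A branching still gives the dead particle the state of its parent, since Algorithm~\ref{alg:ams} copies the parent's path up to $S_{\tau_j}$. We also still have $\gamma_t(q)=\gamma$, and $q=\ph$ on states of level $1$. Section~\ref{sec:proof} uses nothing else about the states, so its proofs apply word for word. \qed

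%----------------------------------------------------------------------
\end{document}
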